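\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}
\usepackage[letterpaper,hmargin=1.0in,vmargin=1.0in]{geometry}
\usepackage{palatino}
\parskip\smallskipamount

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ca}{\mathcal{A}}
\newcommand{\ce}{\mathcal{E}}
\newcommand{\ct}{\mathcal{T}}
\newcommand{\cw}{\mathcal{W}}
\newcommand{\vep}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\sech}{sech}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{\bf Remark}
\numberwithin{equation}{section}

\title[A short proof of the tail estimates in $\beta$-ensembles]{A short proof of the optimal tail estimates in $\beta$-ensembles}
\author{Claude}
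\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Baslingker, Basu, Bhattacharjee and Krishnapur showed that the scaled largest eigenvalues of the Hermite and Laguerre $\beta$-ensembles have right tail $\exp(-\frac{2\beta}{3}(1+o(1))t^{3/2})$ and left tail $\exp(-\frac{\beta}{24}(1+o(1))t^{3})$, under various restrictions on $\beta$, $t$ and the aspect ratio. We give a short proof of all these estimates by one argument. We find a set of matrix entries, of probability at least $1/2$, on which the noise is negligible. The upper bounds follow by measuring the distance to this set, and the lower bounds by translating it. The proof covers every $\beta>0$, every aspect ratio, and the whole moderate deviation range $1\ll t\ll n^{2/3}$ in both tails.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and statements of main results}

The eigenvalues of the classical Gaussian and Wishart matrices are the cases $\beta=1,2,4$ of two families of log-gases, the Hermite and Laguerre $\beta$-ensembles. For general $\beta>0$, much of what is known about the edge of the spectrum comes from the sparse matrix models of Dumitriu and Edelman \cite{DE}. With these models, Ram\'irez, Rider and Vir\'ag \cite{RRV} proved that the largest eigenvalue has Tracy-Widom $\beta$ fluctuations, and they found the two tails of the limit law.

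Applications, notably to last passage percolation (LPP), need the same tails at finite $n$. Such estimates, with the correct constants in the exponents, are the main theorems of Baslingker, Basu, Bhattacharjee and Krishnapur \cite{BBBK}. Their proof treats four bounds in two ensembles and relies on several substantial outside results. Here we derive all eight bounds from a single proposition. Apart from the matrix models, we use only textbook inequalities.

\subsection{Moderate deviations in Hermite and Laguerre $\beta$-ensembles}

Let $\beta>0$, let $n$ be a positive integer and let $m>n-1$ be real. The Hermite and Laguerre ensembles are the laws of $\lambda_1\ge\dots\ge\lambda_n$ with densities proportional to
\[
\prod_{j<k}|\lambda_j-\lambda_k|^\beta\prod_{k}e^{-\frac\beta4\lambda_k^2}
\qquad\text{and}\qquad
\prod_{j<k}|\lambda_j-\lambda_k|^\beta\prod_{k}\lambda_k^{\frac\beta2(m-n+1)-1}e^{-\frac\beta2\lambda_k}\mathbf 1_{\lambda_k>0}.
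\]
We write $\lambda_1^H$ and $\lambda_1^L$ for their largest points, and scale them as
\[
\Lambda^H=n^{1/6}\bigl(\lambda_1^H-2\sqrt n\bigr),\qquad
\Lambda^L=\frac{\lambda_1^L-(\sqrt m+\sqrt n)^2}{(\sqrt{mn})^{-1/3}(\sqrt m+\sqrt n)^{4/3}}.
\]

The matrix models are as follows. Let $H$ be the symmetric tridiagonal $n\times n$ matrix with $H_{kk}\sim\mathcal N(0,2/\beta)$ and $H_{k+1,k}\sim\chi_{\beta(n-k)}/\sqrt\beta$. Let $B$ be the lower bidiagonal $n\times n$ matrix with
\[
B_{kk}=D_k\sim\chi_{\beta(m-k+1)}/\sqrt\beta,\qquad B_{k+1,k}=C_k\sim\chi_{\beta(n-k)}/\sqrt\beta .
\]
In each matrix the listed entries are independent. By \cite{DE}, the eigenvalues of $H$ form the Hermite ensemble and those of $B^tB$ form the Laguerre ensemble.

We briefly review the earlier work. Ledoux and Rider \cite{LR} obtained the powers $t^{3/2}$ and $t^3$ at finite $n$, with unspecified constants, and the left tail lower bound for the Laguerre ensemble was added in \cite{BGHK}. The constants $2\beta/3$ and $\beta/24$ were reached in \cite[Theorems 1.1--1.5]{BBBK}, for bounded $m/n$ in the Laguerre case. That paper also surveys the results for exactly solvable models. Its four bounds are obtained as follows.
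\begin{itemize}
\item The right tail upper bound comes from LPP, large deviations, a known estimate for the GOE and stochastic domination in $\beta$. It requires $\beta\ge1$, with further restrictions when $\beta<2$.
\item The right tail lower bound and the left tail upper bound come from test vectors and the Koml\'os-Major-Tusn\'ady coupling. The second requires $t\le n^{1/6-\delta}$.
\item The left tail lower bound comes from the same coupling, a discrete Riccati equation and limit theorems for spiked matrices. It requires $t\le n^{1/9-\delta}$.
\end{itemize}
Two recent papers extend the first of these. Baslingker \cite{B26} covers the Laguerre ensemble with $\beta\ge1$ and $m/n$ fixed, using superposition and decimation identities. Bao and Xu \cite{BX26} supply the Hermite case $0<\beta<1$, which they need for $t$ up to order $(\log n)^{2/3}$.

We prove the following. In both theorems $\Lambda$ stands for either $\Lambda^H$ or $\Lambda^L$, and in the second case $m>n-1$ is arbitrary.

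\begin{theorem}\label{t:right}
For every $\vep\in(0,1)$ and $\beta>0$ there are $\gamma=\gamma(\vep)>0$ and $t_0=t_0(\vep,\beta)$ such that, whenever $t_0\le t\le\gamma n^{2/3}$,
\[
\exp\Bigl(-\frac{2\beta}{3}t^{3/2}(1+\vep)\Bigr)\le\P(\Lambda\ge t)\le\exp\Bigl(-\frac{2\beta}{3}t^{3/2}(1-\vep)\Bigr).
\]
\end{theorem}

\begin{theorem}\label{t:left}
For every $\vep\in(0,1)$ and $\beta>0$ there are $\gamma=\gamma(\vep)>0$ and $t_0=t_0(\vep,\beta)$ such that, whenever $t_0\le t\le\gamma n^{2/3}$,
\[
\exp\Bigl(-\frac{\beta}{24}t^{3}(1+\vep)\Bigr)\le\P(\Lambda\le -t)\le\exp\Bigl(-\frac{\beta}{24}t^{3}(1-\vep)\Bigr).
\]
\end{theorem}

\begin{remark}
These statements contain Theorems 1.1--1.5 of \cite{BBBK}. Theorem 1.2(ii) there has $m=n+1$, centring $4n$ and scale $2^{4/3}n^{1/3}$, which only replaces $t$ by $t+O(n^{-1/3})$. As far as we know, the left tail estimates in the full range and the uniformity in $m$ are new for general $\beta$, as is the Laguerre right tail upper bound for $\beta<1$.
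\end{remark}

\subsection{Application: Tail estimates in exponential LPP}

Put independent Exp$(1)$ weights on $\mathbb Z^2$. For integers $m\ge n$, the largest total weight of an up-right path from $(1,1)$ to $(m,n)$ has the law of $\lambda_1^L$ with $\beta=2$ \cite[Proposition 1.4]{J}. Our theorems therefore give its two tails, with constants $4/3$ and $1/12$, uniformly in the direction. The laws of iterated logarithm in \cite{BBBK} are an application of the tail estimates and need further arguments about geodesics. We do not revisit those arguments.

\subsection{Outline of the proofs}

We work with the Laguerre ensemble, uniformly in $m$, and obtain the Hermite ensemble by letting $m\to\infty$. The scaled top singular value of $B$ has the form
\[
X=\max_w\bigl\{\ip{\text{noise}}{p(w)}-\ce(w)\bigr\},
\]
where $p(w)$ is an explicit vector and $\ce(w)\ge0$ is a deterministic energy.

\subsubsection{\textbf{The probabilistic step.}} With probability at least $1/2$, the noise lies in a set $\ca$ on which the first term is at most $\delta(\ce(w)+t)$ in absolute value, for all $w$ at once. This needs only fourth moments. Next, the negative log-density of each relevant entry has second derivative close to $2\beta$. It follows that a translate $\ca+h$ has probability at least about $e^{-\beta|h|^2}$, and that a set at distance $r$ from $\ca$ has probability at most about $e^{-\beta r^2}$.

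\subsubsection{\textbf{The deterministic step.}} It remains to find how far the noise must move from $\ca$ to push $X$ above $t$ or below $-t$. The squared distances are $\frac23t^{3/2}$ and $\frac1{24}t^3$. For the right tail this follows from a discrete Gagliardo-Nirenberg inequality and a test vector. For the left tail it follows from a test vector and a bound on row sums.

\subsubsection{\textbf{Sources of the ideas.}} The variational viewpoint, the two test profiles and the shift used for the left tail come from \cite{RRV}. So does the control of the noise by summation by parts, which was developed at finite $n$ in \cite{LR}. The $2n\times2n$ matrix below and a change of measure in its entries were used in \cite{BGHK}. The continuous form of Lemma \ref{l:energy}(iii) is due to Sz.-Nagy \cite{N}, and sharp constants of this kind govern the tails of white noise Anderson Hamiltonians \cite{CvZ,HL}. Deducing Gaussian large deviations from concentration and translation is classical \cite{BAL}, and our use of the Pr\'ekopa-Leindler inequality follows Maurey \cite{M}. Our contribution is to apply this scheme to the entries of $B$, where it yields all the bounds together.

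\subsection*{Organisation of this paper} Section \ref{s:setup} sets up the variational problem and states three auxiliary results. The four bounds are deduced in Sections \ref{s:ru}--\ref{s:ll}, and the auxiliary results are proved in Section \ref{s:aux}.

\section{Reduction to a variational problem}\label{s:setup}

Fix $\delta\in(0,\frac1{100})$. Throughout we assume $t_0\le t\le\gamma n^{2/3}$, where $\gamma\le\delta$ is small enough in terms of $\delta$, and $t_0$ is large enough in terms of $\delta$ and $\beta$. In particular $n\ge t_0^{3/2}$ is large. Constants in $O(\cdot)$ are absolute, $C$ depends only on $\beta$, and $|\cdot|$ is the Euclidean norm. Put
\[
\mu=\sqrt m+\sqrt n,\qquad \rho=\frac1{\sqrt m}+\frac1{\sqrt n},\qquad \ell=\rho^{-2/3},\qquad X=2\sqrt\ell\Bigl(\sqrt{\lambda_1^L}-\mu\Bigr).
\]
For every $m>n-1$ we have $\frac12n^{1/3}\le\ell\le n^{1/3}$. We shall prove that
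\begin{equation}\label{e:goal}
\log\P(X\ge t)=-(1+O(\delta))\,\frac{2\beta}3t^{3/2},\qquad
\log\P(X\le-t)=-(1+O(\delta))\,\frac{\beta}{24}t^{3}.
\end{equation}

\begin{proof}[\textbf{Proof of Theorems \ref{t:right} and \ref{t:left}, given \eqref{e:goal}}]
The denominator of $\Lambda^L$ equals $\mu/\sqrt\ell$. So $\Lambda^L=X+X^2/(4\mu\sqrt\ell)$, which is increasing on the range of $X$, and $4\mu\sqrt\ell\ge n^{2/3}$. Hence $\{\Lambda^L\ge t\}=\{X\ge t_+\}$ and $\{\Lambda^L\le-t\}=\{X\le-t_-\}$ with $t_\pm=(1+O(\gamma))t$. Taking $\delta$ to be a small multiple of $\vep$, halving $\gamma$ and doubling $t_0$, we get the Laguerre case.

Now fix $n$ and let $m\to\infty$. The matrix $(B^tB-mI)/\sqrt m$ has diagonal entries $(D_k^2+C_k^2-m)/\sqrt m$, where $C_n=0$, and off-diagonal entries $C_kD_{k+1}/\sqrt m$. By the central limit theorem for $D_k^2$, it converges in law to $H$. As $\ell\to n^{1/3}$, it follows that $\Lambda^L$ converges in law to $\Lambda^H$. The limit has no atoms, and $\gamma,t_0$ do not depend on $m$, so the Hermite case follows.
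\end{proof}

\subsection{The energy}
For $0\le j\le2n$ let $N_j=m$ if $j$ is odd and $N_j=n$ if $j$ is even, and put $d_j=N_j-\lfloor j/2\rfloor\ge0$. Note that $d_j\ge n/4$ for $j\le n$. Write
\[
(Y_1,\dots,Y_{2n-1})=(D_1,C_1,D_2,C_2,\dots,D_n),\qquad\text{so that}\quad Y_j\sim\chi_{\beta d_j}/\sqrt\beta .
\]
The symmetric tridiagonal $2n\times2n$ matrix with zero diagonal and off-diagonal entries $Y_j$ becomes $\left(\begin{smallmatrix}0&B\\B^t&0\end{smallmatrix}\right)$ when the odd indices are listed first. Its largest eigenvalue is therefore $\sqrt{\lambda_1^L}$.

Let $\cw$ be the set of unit vectors in $\R^{2n}$ with non-negative entries, extended by $w_j=0$ for $j\notin[1,2n]$. For $w\in\cw$ define the vector $p=p(w)$ and the energy $\ce=\ce(w)$ by
\[
p_j=4\sqrt\ell\,w_jw_{j+1},\qquad \ce=2\sqrt\ell\,\mu-\sum_j\sqrt{d_j}\,p_j .
\]
With $\xi_j=Y_j-\sqrt{d_j}$, the Rayleigh-Ritz formula reads
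\begin{equation}\label{e:var}
X=\max_{w\in\cw}\Bigl\{\sum_{j=1}^{2n-1}\xi_jp_j(w)-\ce(w)\Bigr\}.
\end{equation}
Since $\mu=\sum_{j=0}^{2n}\sqrt{N_j}(w_j^2+w_{j+1}^2)$, the energy is a sum of non-negative terms:
\begin{equation}\label{e:split}
\ce=2\sqrt\ell\sum_{j=0}^{2n}\sqrt{N_j}\,(w_{j+1}-w_j)^2+\sum_{j=0}^{2n}\bigl(\sqrt{N_j}-\sqrt{d_j}\bigr)p_j .
\end{equation}
We need two deterministic lemmas.

\begin{lemma}\label{l:energy}
The following hold for every $w\in\cw$.
\begin{enumerate}[label=(\roman*),font=\normalfont]
\item If $h_j\ge-\sqrt{d_j}$ for $0\le j\le 2n$, then
\[
\ce-\sum_jh_jp_j\ge\sum_{j=1}^{2n}\Bigl(\frac{(j-2)_+}{2\ell}-2\sqrt\ell\,(h_{j-1}+h_j)\Bigr)w_j^2 .
\]
In particular $\sum_j(j-2)_+w_j^2\le2\ell\,\ce$.
\item For all real $g_j$, we have $\sum_j|g_j|\,|p_j-p_{j-1}|\le4\sqrt{\ce/\ell}\,\bigl(\sum_jg_j^2w_j^2\bigr)^{1/2}$.
\item $\ce\ge\frac3{64}|p|^4$.
\end{enumerate}
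\end{lemma}

\begin{lemma}\label{l:test}
There are $w^+,w^-\in\cw$, supported in $\{1,\dots,n\}$, such that
\[
\ce(w^\pm)=(1+O(\delta))\frac t3,\qquad |p(w^+)|^2=(1+O(\delta))\frac{8\sqrt t}3,\qquad |p(w^-)|^2=(1+O(\delta))\frac{32}{3t}.
\]
\end{lemma}

\subsection{The noise}
By Chernoff's bound for the $\chi^2$ distribution, the probability that $Y_j/\sqrt{d_j}$ lies beyond $u>0$, on the side away from $1$, is at most $\exp(-\frac{\beta d_j}2(u^2-1-2\log u))$. Since $u^2-1-2\log u\ge(u-1)^2$, we get
\begin{equation}\label{e:chi}
\P(|\xi_j|\ge x)\le2e^{-\beta x^2/2}\qquad(x>0).
\end{equation}
Put $\eta=\delta\sqrt n/16$. As $n$ is large and $t^{3/2}\le\gamma^{3/2}n$,
\begin{equation}\label{e:max}
\P\Bigl(\max_{j<2n}|\xi_j|>\frac\eta2\Bigr)\le4ne^{-\beta\eta^2/8}\le e^{-\beta t^{3/2}}\le\frac14 .
\end{equation}

Only the first $n$ entries matter. Write $\xi=(\xi_1,\dots,\xi_n)$, and $\ip xp=\sum_{j\le n}x_jp_j$ for $x\in\R^n$. The event $\ct=\{\xi_j\le\eta\text{ for }n<j<2n\}$ is independent of $\xi$. By Lemma \ref{l:energy}(i) and $\ell^{3/2}\le\sqrt n$,
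\[
\eta\sum_{j>n}p_j\le4\eta\sqrt\ell\sum_{j>n}w_j^2\le\frac{8\eta\,\ell^{3/2}}{n-1}\,\ce\le\delta\,\ce .
\]
So \eqref{e:var} gives
\begin{align}
X&\le\max_{w\in\cw}\bigl\{\ip\xi{p(w)}-(1-\delta)\ce(w)\bigr\}\quad\text{on }\ct,\label{e:up}\\
X&\ge\ip\xi{p(w^\pm)}-\ce(w^\pm)\quad\text{always}.\label{e:low}
\end{align}
Define the box $Q=\prod_{j\le n}(-\sqrt{d_j},\eta]$ and the compact set
\[
\ca=\Bigl\{a\in\R^n:\ \max_j|a_j|\le\frac\eta2,\ \text{ and }\ |\ip a{p(w)}|\le\delta\bigl(t+\ce(w)\bigr)\text{ for all }w\in\cw\Bigr\}.
\]
The next proposition is the source of all four bounds.

\begin{proposition}\label{p:key}
We have $\P(\xi\in\ca)\ge\frac12$, and the following hold.
\begin{enumerate}[label=(\roman*),font=\normalfont]
\item If $h\in\R^n$ and $\max_j|h_j|\le\eta/2$, then
\[
\P(\xi\in\ca+h)\ge2^{-1/\delta}\exp\Bigl(-\frac{1+\delta}{1-\delta}\,\beta|h|^2\Bigr).
\]
\item If a closed set $F\subset\R^n$ is at distance at least $r$ from $\ca$, then
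\[
\P(\xi\in F\cap Q)\le2^{1/\delta}\exp\bigl(-(1-\delta)^2\beta r^2\bigr).
\]
\end{enumerate}
\end{proposition}

Because $t_0$ is large, factors that depend only on $\delta$, such as $2^{\pm1/\delta}$, are absorbed by the error terms in \eqref{e:goal}. We use this below without comment.

\section{Upper bounds for right tails}\label{s:ru}

By Lemma \ref{l:energy}(iii) and the inequality of arithmetic and geometric means, every $w\in\cw$ satisfies
\[
t+\ce\ge\frac t3+\frac t3+\frac t3+\frac3{64}|p|^4\ge r|p|,\qquad\text{where } r^2=\frac23t^{3/2}.
\]
Let $F$ be the closed set of $x\in\R^n$ such that $\ip x{p(w)}\ge t+(1-\delta)\ce(w)$ for some $w\in\cw$. Take $x\in F$, such a $w$, and $a\in\ca$. Then $p\neq0$ and
\[
|x-a|\,|p|\ge\ip{x-a}p\ge(1-2\delta)(t+\ce)\ge(1-2\delta)\,r|p| .
\]
So $F$ is at distance at least $(1-2\delta)r$ from $\ca$. By \eqref{e:up}, \eqref{e:max} and Proposition \ref{p:key}(ii),
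\[
\P(X\ge t)\le\P(\xi\in F\cap Q)+e^{-\beta t^{3/2}}\le\exp\Bigl(-(1+O(\delta))\frac{2\beta}3t^{3/2}\Bigr).
\]

\section{Lower bounds for right tails}\label{s:rl}

Take $w=w^+$. Then $p$ is supported in $\{1,\dots,n\}$, and we may set $h=(1+\delta)(t+\ce)\,p/|p|^2\in\R^n$. By Lemma \ref{l:test},
\[
|h|^2=(1+O(\delta))\Bigl(\frac{4t}3\Bigr)^2\frac3{8\sqrt t}=(1+O(\delta))\frac23t^{3/2}.
\]
In particular $|h|=O(\gamma^{3/4}\sqrt n)$, so $\max_j|h_j|\le\eta/2$. If $\xi\in\ca+h$, then \eqref{e:low} gives
\[
X\ge(1+\delta)(t+\ce)-\delta(t+\ce)-\ce=t .
\]
By Proposition \ref{p:key}(i), $\P(X\ge t)\ge\exp\bigl(-(1+O(\delta))\frac{2\beta}3t^{3/2}\bigr)$.

\section{Upper bounds for left tails}\label{s:lu}

Take $w=w^-$ and $F=\{x\in\R^n:\ip xp\le\ce-t\}$. By \eqref{e:low}, $X\le-t$ implies $\xi\in F$. For $x\in F$ and $a\in\ca$,
\[
|x-a|\,|p|\ge\ip{a-x}p\ge t-\ce-\delta(t+\ce)=(1+O(\delta))\frac{2t}3 .
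\]
So by Lemma \ref{l:test}, the squared distance from $F$ to $\ca$ is at least
\[
(1+O(\delta))\Bigl(\frac{2t}3\Bigr)^2\frac{3t}{32}=(1+O(\delta))\frac{t^3}{24}.
\]
The set $F$ is decreasing, since $p_j\ge0$. Conditioning on $\xi\in Q$ keeps the coordinates of $\xi$ independent and makes each of them stochastically smaller. Hence, by \eqref{e:max} and Proposition \ref{p:key}(ii),
\[
\P(X\le-t)\le\P(\xi\in F\mid\xi\in Q)\le2\,\P(\xi\in F\cap Q)\le\exp\Bigl(-(1+O(\delta))\frac\beta{24}t^3\Bigr).
\]

\section{Lower bounds for left tails}\label{s:ll}

We lower the entries just enough to flatten the row sums. Put
\[
s=1+\frac{1+\delta}{1-2\delta}\,t=(1+O(\delta))t,\qquad h_j=-\frac1{4\sqrt\ell}\Bigl(s-\frac j{2\ell}\Bigr)_+\quad(0\le j\le2n).
\]
Since $\ell s=O(\gamma n)$ and $s/\sqrt\ell=O(\gamma\sqrt n)$, we have $h_j=0$ for $j\ge n$ and $|h_j|\le\eta/2\le\sqrt{d_j}$ for $j\le n$. The vector $h=(h_1,\dots,h_n)$ satisfies
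\[
|h|^2\le\frac1{16\ell}\int_0^\infty\Bigl(s-\frac x{2\ell}\Bigr)_+^2dx=\frac{s^3}{24}.
\]
As $h_{j-1}\le h_j$, we have $-2\sqrt\ell(h_{j-1}+h_j)\ge s-\frac j{2\ell}$. So Lemma \ref{l:energy}(i) gives $\ce-\ip hp\ge s-\frac1\ell\ge s-1$ for all $w\in\cw$. Suppose $\xi\in\ca+h$. Since $\ip hp\le0$, for every $w\in\cw$,
\[
\ip\xi p-(1-\delta)\ce\le\delta t+\ip hp-(1-2\delta)\ce\le\delta t-(1-2\delta)\bigl(\ce-\ip hp\bigr)\le-t .
\]
By \eqref{e:up}, \eqref{e:max} and Proposition \ref{p:key}(i),
\[
\P(X\le-t)\ge\P(\ct)\,\P(\xi\in\ca+h)\ge\exp\Bigl(-(1+O(\delta))\frac\beta{24}t^3\Bigr).
\]
Together with Sections \ref{s:ru}--\ref{s:lu}, this proves \eqref{e:goal}.

\section{Estimates for the energy and the noise}\label{s:aux}

\begin{proof}[\textbf{Proof of Lemma \ref{l:energy}}]
(i) Put $b_j=\sqrt{d_j}+h_j\ge0$. From $p_j\le2\sqrt\ell(w_j^2+w_{j+1}^2)$ we get
\[
\ce-\sum_jh_jp_j=2\sqrt\ell\,\mu-\sum_jb_jp_j\ge2\sqrt\ell\sum_{j=1}^{2n}(\mu-b_{j-1}-b_j)w_j^2 .
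\]
Now $\mu=\sqrt{N_{j-1}}+\sqrt{N_j}$ and $\sqrt{N_j}-\sqrt{d_j}\ge\lfloor j/2\rfloor/(2\sqrt{N_j})$. Hence $\mu-\sqrt{d_{j-1}}-\sqrt{d_j}\ge\rho(j-2)_+/4$, and the claim follows from $\rho\sqrt\ell=1/\ell$.

(ii) By the Cauchy-Schwarz inequality,
\[
(w_{j+1}-w_{j-1})^2\le\rho\Bigl(\sqrt{N_j}\,(w_{j+1}-w_j)^2+\sqrt{N_{j-1}}\,(w_j-w_{j-1})^2\Bigr).
\]
Summing and using \eqref{e:split}, we get $\sum_{j=1}^{2n}(w_{j+1}-w_{j-1})^2\le\rho\,\ce/\sqrt\ell=\ce/\ell^2$. Since $p_j-p_{j-1}=4\sqrt\ell\,w_j(w_{j+1}-w_{j-1})$, a second use of Cauchy-Schwarz gives (ii).

(iii) Let $g_j=\sum_{i<j}w_i^2-\sum_{i>j}w_i^2$. The intervals $[g_j-w_j^2,\,g_j+w_j^2]$ tile $[-1,1]$, so Jensen's inequality on each of them gives $\sum_jg_j^2w_j^2\le\frac12\int_{-1}^1y^2\,dy=\frac13$. Also $g_{j+1}-g_j=w_j^2+w_{j+1}^2\ge p_j/(2\sqrt\ell)$. Summation by parts and (ii) now give
\[
|p|^2\le2\sqrt\ell\sum_jp_j(g_{j+1}-g_j)=2\sqrt\ell\sum_jg_j(p_{j-1}-p_j)\le8\sqrt{\ce/3}.\qedhere
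\]
\end{proof}

\begin{proof}[\textbf{Proof of Lemma \ref{l:test}}]
Fix a smooth $f\ge0$ with compact support in $(0,\infty)$ and $\int f^2=1$. For $L>0$ define points $x_j$ by
\[
x_0=0,\qquad x_{j+1}-x_j=\frac1{\rho L\sqrt{N_j}} .
\]
Then $x_{j+2}-x_j=1/L$, so the even points and the odd points each form a grid of mesh $1/L$, and $0\le Lx_j-\lfloor j/2\rfloor\le1$. Put $w_j=cf(x_j)$, with $c>0$ chosen so that $|w|=1$.

Let $L\to\infty$ and $L/n\to0$, and write $\sim$ when a ratio tends to $1$ uniformly in $m$. Eventually $w$ is supported in $\{1,\dots,n\}$. Riemann sums give $c^2\sim1/(2L)$ and
\begin{equation}\label{e:p}
|p|^2=16\ell c^4\sum_jf(x_j)^2f(x_{j+1})^2\sim\frac{8\ell}L\int f^4 .
\end{equation}
For $x_j$ in the support of $f$ we have
\[
\sqrt{N_j}-\sqrt{d_j}\sim\frac{\lfloor j/2\rfloor}{2\sqrt{N_j}}\sim\frac{\rho L^2}2\,x_j(x_{j+1}-x_j).
\]
So both parts of \eqref{e:split} are Riemann sums too:
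\begin{align}
\ce&\sim\frac{2\sqrt\ell c^2}{\rho L}\sum_j\frac{(f(x_{j+1})-f(x_j))^2}{x_{j+1}-x_j}+2\sqrt\ell c^2\rho L^2\sum_jx_jf(x_j)f(x_{j+1})(x_{j+1}-x_j)\notag\\
&\sim\frac{\ell^2}{L^2}\int f'^2+\frac L\ell\int xf^2 .\label{e:en}
\end{align}

For $w^+$, take $L=\ell/\sqrt t$ and choose $f$ with $\int f'^2$ and $\int f^4$ within $\delta$ of $\frac13$. This is possible because both integrals equal $\frac13$ for the unit vector $2^{-1/2}\sech x$ of $L^2(\R)$, which we may cut off, translate and normalise. For $w^-$, take $L=\ell t$ and choose $f$ with $\int xf^2$ and $\int f^4$ within $\delta$ of $\frac13$ and $\frac43$, by approximating $\sqrt{2(1-x)_+}$ on $(0,\infty)$.

Both choices of $f$ depend only on $\delta$. In both cases $L$ is as large, and $L/n$ as small, as we please once $\gamma$ is small and $t_0$ is large. The remaining term in \eqref{e:en} is $t^{-1/2}\int xf^2$ for $w^+$ and $t^{-2}\int f'^2$ for $w^-$, and each is at most $\delta t$. The lemma now follows from \eqref{e:p} and \eqref{e:en}.
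\end{proof}

\begin{proof}[\textbf{Proof of Proposition \ref{p:key}}]
\emph{The probability of $\ca$.} By \eqref{e:chi}, $\E\xi_j^4\le C$. Expanding $\E Y_j^2=d_j$ gives $|\E\xi_j|=\E\xi_j^2/(2\sqrt{d_j})\le C/\sqrt n$ for $j\le n$. Divide the positive integers into consecutive blocks $I_1,I_2,\dots$ of length $q=\lceil\ell\rceil$, and put
\[
M_i=\max_{k\in I_i}\Bigl|\sum_{j\in I_i,\ j\le\min(k,n)}\xi_j\Bigr| .
\]
The means contribute at most $Cq/\sqrt n\le C$ to these sums. Doob's $L^4$ inequality for the centred sums then gives $\E M_i^4\le C\ell^2$. Since $\sum_ii^{-4/3}<\infty$, Markov's inequality yields $R=R(\beta)$ such that, with probability at least $3/4$,
\begin{equation}\label{e:blocks}
M_i\le R\,i^{1/3}\sqrt\ell\qquad\text{for all }i\ge1 .
\end{equation}

Assume \eqref{e:blocks} and let $w\in\cw$. We sum by parts in the block $I_i$, and bound the boundary value $p_{iq}$ by the average of $p$ over $I_i$ plus its variation there. This gives
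\[
\Bigl|\sum_{j\in I_i,\ j\le n}\xi_jp_j\Bigr|\le M_i\sum_{j\in I_i}\Bigl(\frac{p_j}q+2|p_j-p_{j-1}|\Bigr).
\]
Put $g_j=i^{1/3}$ for $j\in I_i$. Then $g_j^3\le2+(j-2)_+/\ell$, so $\sum_jg_j^3w_j^2\le2+2\ce$ by Lemma \ref{l:energy}(i). Now sum over the blocks. Using Cauchy-Schwarz for the terms $p_j/q$, Lemma \ref{l:energy}(ii) for the differences, and then Jensen's inequality, we get
\[
|\ip\xi p|\le R\bigl(4+8\sqrt\ce\bigr)\Bigl(\sum_jg_j^2w_j^2\Bigr)^{1/2}\le R\bigl(4+8\sqrt\ce\bigr)(2+2\ce)^{1/3}\le C(1+\ce)^{5/6}.
\]
Because $5/6<1$ and $t_0$ is large, this is at most $\delta(t+\ce)$ whatever the value of $\ce$. Together with \eqref{e:max}, this shows that $\P(\xi\in\ca)\ge\frac12$.

\emph{The density of $\xi$.} The variable $Y_j$ has density proportional to $y^{\beta d_j-1}e^{-\beta y^2/2}$ on $(0,\infty)$. So $\xi$ has a density $e^{-U}$ on $\prod_{j\le n}(-\sqrt{d_j},\infty)$, and the Hessian of $U$ is diagonal, with entries
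\[
\partial_j^2U(x)=\beta+\frac{\beta d_j-1}{(\sqrt{d_j}+x_j)^2}.
\]
For $j\le n$ we have $d_j\ge n/4\ge1/(\beta\delta)$ and $\eta\le\delta\sqrt{d_j}/8$. Hence these entries are at most $2\beta(1+\delta)$ on $[-\eta,\eta]^n$, and at least $2\beta(1-\delta)$ on $Q$. For $z=(1-\delta)x+\delta y$, put
\[
\Delta(x,y)=(1-\delta)U(x)+\delta U(y)-U(z).
\]
The two bounds on the Hessian give
\begin{align}
\Delta(x,y)&\le\beta(1+\delta)\,\delta(1-\delta)\,|x-y|^2&&\text{for }x,y\in[-\eta,\eta]^n,\label{e:concave}\\
\Delta(x,y)&\ge\beta(1-\delta)\,\delta(1-\delta)\,|x-y|^2&&\text{for }x,y\in Q.\label{e:convex}
\end{align}

\emph{Proof of (i).} For $z\in\ca$, the points $x=z-\frac\delta{1-\delta}h$ and $y=z+h$ lie in $[-\eta,\eta]^n$. They satisfy $z=(1-\delta)x+\delta y$ and $|x-y|=|h|/(1-\delta)$. By \eqref{e:concave},
\[
e^{-U(z)}\le\exp\Bigl(\delta\,\frac{1+\delta}{1-\delta}\,\beta|h|^2\Bigr)\,e^{-(1-\delta)U(x)}\,e^{-\delta U(z+h)} .
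\]
Integrating over $z\in\ca$ and applying H\"older's inequality, we get
\[
\frac12\le\exp\Bigl(\delta\,\frac{1+\delta}{1-\delta}\,\beta|h|^2\Bigr)\,\P(\xi\in\ca+h)^\delta,
\]
which is (i).

\emph{Proof of (ii).} The Pr\'ekopa-Leindler inequality (see \cite{G}) says the following. If non-negative integrable functions on $\R^n$ satisfy $\psi((1-\delta)x+\delta y)\ge\phi_0(x)^{1-\delta}\phi_1(y)^\delta$ for all $x,y$, then $\int\psi\ge(\int\phi_0)^{1-\delta}(\int\phi_1)^\delta$. Since $Q$ is convex and contains $\ca$, \eqref{e:convex} shows that the hypothesis holds for
\[
\phi_0=e^{-U}\mathbf 1_\ca,\qquad\phi_1=e^{-U}\mathbf 1_{F\cap Q},\qquad\psi=e^{-\delta(1-\delta)^2\beta r^2}e^{-U}\mathbf 1_Q .
\]
Therefore $\frac12\,\P(\xi\in F\cap Q)^\delta\le e^{-\delta(1-\delta)^2\beta r^2}$, which is (ii).
\end{proof}

\end{document}
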